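\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}

\title{The classification of naturally reductive\\ HKT and QKT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the homogeneous HKT spaces $G/K$, and the homogeneous QKT spaces of dimension at least eight, whose connection is the canonical one. The Lie group $G$ is arbitrary. The HKT spaces are built from a Joyce decomposition of a compact Lie algebra and a quaternionic representation of an Abelian one. The QKT spaces may involve one further ingredient, taken from a short list. This list contains a family of non-reductive algebras and three exceptional cases, $\g{sl}(r,\bR)$ for $r=2,3,4$. In particular, $SL(3,\bR)$ and $SL(4,\bR)/Sp(1)$ are QKT manifolds with parallel torsion and curvature. The classification also determines the torsion of every QKT manifold of dimension at least eight with parallel torsion.
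\end{abstract}

\section{Introduction}

Let $M$ be a Riemannian manifold of dimension $4n$, and let $Q$ be a bundle of skew endomorphisms locally spanned by $I_1,I_2,I_3$, which obey the relations of the imaginary quaternions. We call a three-form \emph{admissible} if it has no $(3,0)$ part with respect to any complex structure in $Q$. A QKT structure \cite{qkt} is given by a metric connection $\nabla$ which preserves $Q$ and whose torsion $H$ is an admissible three-form. It is an HKT structure \cite{hkt} if the $I_r$ are parallel. We call the structure \emph{naturally reductive} if $\nabla$ is locally the canonical connection of a homogeneous space $G/K$, or equivalently if its torsion and curvature are parallel.

Such structures were first found on compact groups \cite{spin}. Opfermann and Papadopoulos \cite{op} constructed them on the compact hyper-complex and quaternionic homogeneous spaces of Joyce \cite{joy}. For compact $G$ the HKT case is now well understood. Bedulli, Gori and Podest\`a \cite{bgp} showed that the hyper-complex structure of a naturally reductive HKT space is one of Joyce's, and Dimitrov and Tsanov \cite{dt} removed the assumption on the metric. Bedulli and Marcocci \cite{bm} described the invariant HKT metrics on Joyce's spaces and decided which have parallel torsion.

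Less is known for other groups. Barbaro and Pediconi \cite{bp} classified naturally reductive KT spaces in the compact, the non-compact semi-simple and the nilpotent cases, and gave mixed examples. There are also results on parallel torsion when $dH$ vanishes \cite{bfgv} or has type $(2,2)$ \cite{iva}. Nilpotent HKT spaces were studied in \cite{df}, and related geometries in dimension $4n-1$ in \cite{afs,ads}.

Here we give the full local classification, with no assumption on $G$ or on $dH$. There are three cases, according to the image of the holonomy algebra in $\g{sp}(1)$.
\begin{itemize}
\item If the image is zero, the space is HKT. It is obtained by twisting a Joyce space and a flat space together (Theorem \ref{thkt}). No non-compact simple factor occurs.
\item If the image is $\g u(1)$ and $n\ge2$, the space is a Joyce space twisted along a null vector. One factor $\g{sl}(2,\bR)$ may be attached to it (Theorem \ref{tu1}).
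\item If the image is $\g{sp}(1)$, the space is a $U(2)$ quotient, as in \cite{joy,op}, of a Joyce space combined with at most one of the five indefinite `cores' of Table 1 (Theorem \ref{tsp1}).
\end{itemize}
As far as we know, the QKT structures involving $\g{sl}(3,\bR)$ and $\g{sl}(4,\bR)$ are new. The proofs do not use the earlier classifications for compact $G$.

In section two we pass to Lie algebras. In section three we find the simple factors that can occur. Section four treats HKT spaces, and sections five and six treat the two kinds of QKT spaces. Section seven deals with parallel torsion, and section eight contains our conclusions.

\section{Lie algebras and naturally reductive spaces}

By a \emph{model} we mean the following data: a real Lie algebra $\g g$ with a non-degenerate invariant symmetric form $B$; a sub-algebra $\g k$ such that $B$ is positive definite on $\g m=\g k^\perp$; and a quaternionic structure $Q\subset\g{so}(\g m)$ normalized by $\g k$, such that
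\[
H(X,Y,Z)=-B([X,Y],Z),\qquad X,Y,Z\in\g m ,
\]
is admissible. The canonical connection of a model is a naturally reductive QKT structure on the local quotient $G/K$. The quotient exists globally when $K$ is closed.

Conversely, the torsion and curvature of a naturally reductive QKT space define a Lie bracket on $\g g=\g k\oplus\g m$, where $\g k$ is the holonomy algebra and $\g m$ is a tangent space \cite{nom}. By Kostant's theorem \cite{kos}, the metric extends to a non-degenerate invariant form on $\g g$ with $\g k\perp\g m$. The resulting model is \emph{effective}, that is, $\g k$ acts faithfully on $\g m$. For an effective model $\g m$ generates $\g g$, and $\g k$ is compactly embedded in $\g g$. The models which we analyse will be effective, but those which we construct need not be.

We write $V^c$ for the complexification of $V$. The \emph{index} of a form is the largest dimension of a negative definite subspace. We need a description of $\g g$ which is essentially known \cite{gor,sto} and uses the double extensions of \cite{mr}. We include its proof.

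The largest semi-simple ideal of $\g g$ splits off orthogonally. Write it as $\g g_+\oplus\g g_-$, where $\g g_+$ is the sum of the simple ideals on which $B$ is positive definite. Split off also a maximal non-degenerate central subspace. The remaining ideal $\g r$ has no simple ideals and has isotropic centre.

Let $N$ be the nilradical of $\g r$. Since $\g r/N$ is reductive, the ideal $\g i=N^\perp\cong(\g r/N)^*$ is a sum of minimal ideals. These are Abelian, so $\g i\subset N$. Let $\g k_0$ be the projection of $\g k$ to $\g r$. Its orthogonal complement in $\g r$ lies in $\g m$ and so is positive definite. Elements of $\g k_0\cap N$ are both semi-simple and nilpotent, so $\g k_0\cap N$ is central and hence isotropic. Therefore
\[
\dim\g i+\operatorname{index}(N/\g i)=\operatorname{index}\g r
=\operatorname{index}\g k_0\le\dim\g k_0-\dim(\g k_0\cap N)\le\dim\g i .
\]
It follows that $\g r=\g k_0+N$ and that $N/\g i$ is positive definite. Being nilpotent, $N/\g i$ is Abelian. Moreover the centre of $\g r$ lies in $\g i$.

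Choose an ideal $\g h\oplus\g a_0$ of $\g k_0$ complementary to $\g k_0\cap N$, with $\g h$ semi-simple and $\g a_0$ Abelian. Then $\g i=\g h^*\oplus\g a_0^*$. The orthogonal complement $P$ of $\g h\oplus\g a_0\oplus\g i$ in $\g r$ lies in $\g m\cap N$, and $[P,P]\subset\g i$. An invariant vector of $P$ would be central, so there is none. The orthogonal complement of $\g h$ in the split space $\g h\oplus\g h^*$ lies in $\g m$, so $\g h$ is negative definite. Let $\g a$ be the sum of $\g a_0\oplus\g a_0^*$ and the central subspace which was split off.

We call the simple ideals $\sigma$ of $\g g_-\oplus\g h$ the \emph{negative factors}. Each is a quotient of $\g g$. Choose Cartan decompositions $\sigma=\g u_\sigma\oplus\g p_\sigma$ such that $\g k$ projects into $\g u=\oplus\g u_\sigma$. The index of $\sigma$ is $\dim\g u_\sigma$. This is clear if $\sigma$ is compact or complex. Otherwise $B|_\sigma$ is a multiple of the Killing form, and it follows from $\g p_\sigma\subset\g m$. The projection of $\g k$ has positive definite complement in $\g g_-\oplus\g h$, so its dimension is at least $\dim\g u$. We have shown:

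\begin{theorem}\label{tstr}
For an effective model, $\g g$ is an orthogonal sum of three ideals,
\[
\g g=\g g_+\oplus\g g_-\oplus(\g h\oplus\g h^*\oplus\g a\oplus P).
\]
Here $P\subset\g m$ is a representation of $\g h\oplus\g a$ without invariant vectors, and the weights of $\g a$ span an isotropic subspace of $\g a^*$. The bracket $[P,P]\subset\g h^*\oplus\g a$ is fixed by the invariance of $B$. The algebra $\g k$ lies in $\g g_+\oplus\g g_-\oplus\g h\oplus\g a$, projects onto $\g u$, and has the same image in $\g{so}(P)$ as $\g h\oplus\g a$.
\end{theorem}

\section{Complex sub-algebras and simple factors}

Let $E\subset\g m^c$ be the $+i$ eigenspace of $I_1$, and put
\[
\Omega(x,y)=B(I_2x,y),\qquad x,y\in E .
\]
We call an endomorphism \emph{$Q$-linear} if it commutes with $Q$. There are two cases.

In the \emph{Abelian case} the image of $\g k$ in $\g{so}(Q)$ has dimension at most one. We choose $I_1$ to be $\g k$-invariant, and set $\hat{\g k}=\g k$ and $\hat E=E$.

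In the \emph{non-Abelian case} $\g k=\g k'\oplus\g s$, where $\g k'$ acts $Q$-linearly and $\g s\cong\g{sp}(1)$. There is a basis $Y_r$ of $\g s$ such that $\ad Y_r-I_r$ is $Q$-linear. It is \emph{standard}, meaning that $[Y_1,Y_2]=2Y_3$ and cyclically. We set
\[
e=\tfrac12(Y_2-iY_3),\qquad\hat{\g k}=\g k'\oplus\bR Y_1,\qquad\hat E=E\oplus\bC e .
\]

In both cases let $\g q=\hat{\g k}^c\oplus\hat E$. Then
\begin{equation}\label{q}
\g q^\perp=\hat E,\qquad\g q+\bar{\g q}=\g g^c,\qquad\g q\cap\bar{\g q}=\hat{\g k}^c .
\end{equation}
Since $\g q\cap\g k^c$ preserves $E$ and $H$ vanishes on $E$, we have $[E,E]\subset\g q^\perp$. So $\g q$ is a sub-algebra and $\hat E$ is an ideal in it. Let $\g q_+$ and $\g q_\sigma$ be the images of $\g q$ in $\g g_+^c$ and $\sigma^c$.

The form $H$ also vanishes on the spaces $\{x+\zeta I_2x:x\in E\}$, $\zeta\in\bC$, which are eigenspaces of other complex structures in $Q$. In the Abelian case the term linear in $\zeta$ gives
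\begin{equation}\label{closed}
\Omega(x,[y,z])=\Omega([x,y],z)+\Omega(y,[x,z]),\qquad x,y,z\in E .
\end{equation}
This is the algebraic form of the condition $\partial\Omega=0$ of \cite{gp}.

\subsection*{Representations of $\g s$}

In the non-Abelian case, weights are eigenvalues of $-i\ad Y_1$, and $S^j$ is the irreducible representation of highest weight $j$. The operators $\ad Y_r-I_r$ form a representation of $\g s$, so
\[
\g m^c=\oplus_j\,W_j\otimes S^j\otimes S^1 ,
\]
with $Q$ acting on the last factor. Restricting this factor to its highest weight line gives $E$. The splitting $S^j\otimes S^1=S^{j+1}\oplus S^{j-1}$ defines a real, orthogonal and $\g k$-invariant decomposition $\g m=\g m^+\oplus\g m^-$. It has two properties, which also hold for an indefinite metric.
\begin{description}
\item[(M1)] A non-zero vector in an $\g s$-isotypic component lies in $E$ if and only if it is a highest weight vector in $(\g m^+)^c$. Indeed, $S^{j+1}$ consists of the symmetric tensors, and $S^{j-1}$ is the kernel of the multiplication of polynomials.
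\item[(M2)] For $j\ge1$, the multiplicity spaces of $S^{j+1}$ in $\g m^+$ and of $S^{j-1}$ in $\g m^-$ are matched $\g k'$-equivariantly. For odd $j$ the matching is a real isometry. The action of $\g s$, the splitting and these matchings determine the $I_r$. On the summand $j=0$ we have $I_r=\ad Y_r$. The summand $j=1$ is a sum of copies of $\bH$, with $\im\bH\subset\g m^+$ and $\bR\subset\g m^-$.
\end{description}

\subsection*{The projections of $\g q$}

For $\g g_+$ we use the classical argument of \cite{wang,tits}. By (\ref{q}), the compact group has an open orbit in the quotient of the complex adjoint group by the normalizer of $\g q_+$. This quotient is therefore compact, and the normalizer is parabolic. Write its Lie algebra as $(\g l\oplus\g z)^c\oplus\g n$, where $\g l\subset\g g_+$ is semi-simple, $\g z\subset\g g_+$ is Abelian and $\g n$ is the nilradical. Since $\g q_+$ is an ideal in it and $\g q_++\bar{\g q}_+=\g g_+^c$, we find
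\begin{equation}\label{wang}
\g l^c\oplus\g n\subset\g q_+\subset(\g l\oplus\g z)^c\oplus\g n,\qquad\g n\subset\g q^\perp=\hat E .
\end{equation}

For a negative factor $\sigma$ we claim that one of the following holds.
\begin{description}
\item[(a)] $\g q_\sigma=\sigma^c$.
\item[(b)] We are in the Abelian case, $\sigma$ is of hermitian type and $\g q_\sigma=\g u_\sigma^c\oplus\g p_\sigma^{1,0}$.
\item[(c)] $\g s$ has non-zero image in $\sigma$, and $\g q_\sigma$ is the sum of the non-negative weight spaces. The algebra $\sigma$ is $\g{su}(2)$, $\g{sl}(2,\bC)$, the isometry algebra of a non-compact Wolf space, or $\g{so}(3,p)$ with $p\ge2$. In the last two cases $\g s$ maps to the quaternionic $\g{sp}(1)$ and to $\g{so}(3)$, respectively.
\item[(d)] $\sigma=\g{sl}(3,\bR)$, $\g s$ maps onto $\g{so}(3)$, and $\g q_\sigma$ is a maximal parabolic sub-algebra.
\end{description}

If $\hat{\g k}$ projects onto $\g u_\sigma$, then (\ref{q}) gives (a) or the sub-algebra in (b). The latter cannot occur in the non-Abelian case, because $\exp(\frac\pi2\ad Y_2)$ exchanges $\g q$ and $\bar{\g q}$ and acts trivially on $\sigma$.

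Otherwise $\g u_\sigma=\g s_\sigma\oplus\g u'$, where the summands are the images of $\g s$ and $\g k'$. The image of $\g s$ is an ideal of $\g u$, so this happens for at most one $\sigma$. If $\sigma$ is compact, then $\sigma=\g{su}(2)$ and $\g q_\sigma$ contains a Borel sub-algebra, so the claim holds.

Let $\sigma$ be non-compact with $\g q_\sigma\ne\sigma^c$. The space $\g p=\sigma\cap\g m$ is an irreducible $\g u_\sigma$-module, so it is a multiple of some $S^j$ with $j\geq1$. The orthogonal complement $\g n_\sigma=\hat E\cap\sigma^c$ of $\g q_\sigma$ is an ideal of $\g q_\sigma$, and lies in $\bC e_\sigma\oplus\g p^c$. By (M1), $\g n_\sigma\cap\g p^c$ is the top weight space $\g p_j$ if $\g p\subset\g m^+$, and is zero otherwise.

Suppose that $\g u'\ne0$. The action of $\g u'$ splits $\g n_\sigma$ into its parts in $\bC e_\sigma$ and $\g p^c$. If either part vanished, $\g q_\sigma$ would generate $\sigma^c$. So $\g n_\sigma=\bC e_\sigma\oplus\g p_j$. Then $\g p_{2-j}\subset\g q_\sigma$, so $[e_\sigma,\g p_{2-j}]\subset\g p_j$, which forces $j\le2$. If $j=1$, then $e_\sigma$ is a highest root vector and we have a Wolf space \cite{wolf}. If $j=2$, Cartan's list of symmetric spaces \cite{hel} gives $\g{so}(3,p)$.

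If $\g u'=0$, then $\sigma$ is $\g{sl}(3,\bR)$ or $\g{sl}(2,\bC)$. In the first case $\g q_\sigma$ has codimension at most two, which gives (d). In the second case $\g n_\sigma$ has weight two, so $\g q_\sigma$ contains the Borel sub-algebras of both simple factors of $\sigma^c$. By (M1), the highest weight vector of a factor lies in $\hat E$ exactly when that factor lies in $(\g s\oplus\g m^+)^c$. The factors are conjugate, so this holds for both, and we obtain (c).

This proves the claim. We have also seen that $\g p\subset\g m^+$ for $\g{so}(3,p)$ in (c) and for $\g{sl}(3,\bR)$ in (d).

\subsection*{Levi factors}

Let $L$ be a simple ideal of a Levi factor of $\g q$, and let $\pi_L:\g q\to L$ be the quotient map. We say that $L$ \emph{occurs} in $\sigma$, or in $\g g_+$, if its projection there is non-zero. The $L$ which occur in $\sigma$ correspond to the simple quotients of $\g q_\sigma$, and similarly for $\g g_+$. We call $L$ \emph{glued} if it occurs both in $\g g_+$ and in a negative factor.

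\begin{description}
\item[(i)] \emph{$L$ occurs in at most one negative factor.} In each of (a)--(d), $\hat{\g k}$ has non-zero image in every simple quotient of $\g q_\sigma$. By Theorem \ref{tstr}, its components in different negative factors can be chosen independently. So $\pi_L$ cannot factor through two of them.

\item[(ii)] \emph{If $\pi_L(\hat E)\ne0$, then $L$ is glued.} Since $\hat E$ is an ideal, it contains $L$, so $L$ is isotropic. By Malcev's theorem $L$ is conjugate to its projection to $(\g g_+\oplus\g g_-\oplus\g h)^c$. If $L$ were not glued, this projection would lie in one simple ideal. There $B$ is a non-zero multiple of the Killing form, which cannot vanish on $L$.

\item[(iii)] \emph{In cases (a)--(c), let $\g d$ be a simple ideal of the reductive algebra $\g q_\sigma\cap\sigma$. Then some simple factor of $\g d^c$ is not glued.} Otherwise there is an ideal $\g d'$ of $\g l$ such that the image of $\g q$ in $(\g d'\oplus\g d)^c$ is the graph of an isomorphism. The parabolic sub-algebras involved are opposite to their conjugates. So by (\ref{q}) this graph and its conjugate span $(\g d'\oplus\g d)^c$, and hence meet in zero. But both contain the non-zero image of $\hat{\g k}$.

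\item[(iv)] \emph{A simple factor of $\g l^c$, or of $(\g q_\sigma\cap\sigma)^c$ with $\sigma\subset\g g_-$ as in (a)--(c), lies in $\g q$ if it is not glued.} Indeed, the corresponding $L$ lies in $\g q\cap\g g_+^c$ or $\g q\cap\sigma^c$. This is an ideal of $\g q_+$ or $\g q_\sigma$, so it contains the conjugates of $L$ in that algebra. If the factor is stable under complex conjugation, it lies in $\g k^c$ by (\ref{q}).

\item[(v)] \emph{$\g q$ contains no simple ideal $\g j$ of $\g g^c$.} By effectiveness it suffices to show that such a $\g j$ lies in $\g k^c$. In the non-Abelian case $\g j$ is $\g s$-invariant, so it lies in $\g q\cap\bar{\g q}$. In the Abelian case let $\g j_1$ and $X$ be its projections to $\g k^c$ and $E$. Since $\g j\perp E$, we have $[\g j,E]=0$ and $\g j\cong\g j_1$. Hence $[\g j_1,X]=X$, and $X$ acts on $E$ by the same operators as $\g j_1$. These preserve $\Omega$, because $\g j_1$ is simple. Equation (\ref{closed}) now gives $\Omega(X,[E,E])=0$. Thus $\Omega(X,E)=\Omega(X,[\g j_1,E])=0$, and $X=0$.
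\end{description}

Case (a) is now impossible. Since $\g m$ generates $\g g$, the image of $\hat E$ in $\sigma^c$ would be non-zero. By (ii) and (iii), $\sigma$ would be complex with exactly one glued factor, and the other factor would contradict (iv) and (v).

For $\g{so}(3,p)$ in (c), the semi-simple part of $\g q_\sigma\cap\sigma$ is $\g{so}(1,p)$. The algebra $\hat{\g k}$ does not map onto it, so $\hat E$ has non-zero image there. By (ii) and (iii), $\g{so}(1,p)$ is complex. Hence $p=3$, $\sigma\cong\g{sl}(4,\bR)$, and exactly one factor of $\g{so}(1,3)^c$ is glued. In case (d), the Levi factor $\g{sl}(2,\bC)$ is glued by (ii). By (iii) there is no gluing in any other case.

Consider these two exceptional cases $\sigma=\g{sl}(r,\bR)$, $r=3,4$. We have $\g l=\g l_0\oplus\g l_1$, where $\g l_0\subset\g k'$ and $\g l_1\cong\im\bH$ is glued. The glued $L$ is isotropic and projects to a root sub-algebra of $\g{sl}(r,\bC)$. So for some $\kappa>0$,
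\begin{equation}\label{ratio}
B(A,A)=\kappa\tr A^2\ \text{ on }\g{sl}(r,\bR),\qquad
B(q,q)=2\kappa|q|^2\ \text{ on }\g l_1 .
\end{equation}

We finally show that $\g s$ normalizes $\g l_1$. As $\g p\subset\g m^+$, its quaternionic span is $\g p\oplus\g p'$ with $\g p'\subset\g m^-$. Let $E_{\g p}$ be the part of $E$ in this span. By (M1) and duality, $E_{\g p}$ projects onto $(\g p')^c$, and onto the sum of the weight spaces of $\g p^c$ other than the lowest.

Let $X$ be the projection of $\g p'$ to $\g g_+$. It is real and $\g k$-invariant, and $X^c$ is the projection of $E_{\g p}$. So $X\subset\g q_+$, and since $X\perp\g l_0$ we get $X\subset\g l_1\oplus\g z$. Take a vector of $E_{\g p}$ with non-zero $\g p$-component, of weight $-2$ if $r=3$ and of weight $0$ if $r=4$. It has non-zero image in the glued quotient. For $r=3$ this image and its conjugate generate $\g l_1^c$. For $r=4$, $\g k'$ acts irreducibly on $\g l_1$. In both cases $\g l_1$ is the derived algebra of the algebra generated by $X$, so it is $\g s$-invariant. To summarize:

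\begin{theorem}\label{tfac}
In the Abelian case $\g h=0$, every negative factor is of type (b), and $\g l\oplus[\g u,\g u]\subset\g k$.

In the non-Abelian case $\g s$ normalizes $\g l$, and there is at most one negative factor $\sigma$. Either $\sigma$ is $\g{sl}(3,\bR)$ or $\g{sl}(4,\bR)$ and is glued to $\g l_1$ as above, or $\g l\subset\g k'$. In the latter case $\sigma$, if present, is of type (c) and is $\g{su}(2)$, $\g{sl}(2,\bC)$, or the algebra of a non-compact Wolf space with $[\g u',\g u']\subset\g k'$.
\end{theorem}

\section{Homogeneous HKT spaces}

The following three-forms are admissible in any signature. Quaternions always act by left multiplication.
\begin{description}
\item[(A1)] $\theta\wedge B(A\cdot,\cdot)$, where $\theta$ is a one-form and $A$ is skew and $Q$-linear.
\item[(A2)] $\sum_rB(I_rU,\cdot)\wedge\omega_r$, where $U$ is a vector and the $\omega_r$ are the K\"ahler forms of a quaternionic subspace. On $E$ the first term vanishes, and the other two cancel because $I_3=-iI_2$.
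\item[(A3)] $B([\cdot,\cdot],\cdot)$ on $\bH\otimes\mathcal A$. Here $\mathcal A$ is a commutative associative algebra, $\tau\in\mathcal A^*$, and $B(p\otimes u,q\otimes v)=\langle p,q\rangle\tau(uv)$ is non-degenerate. In this case $E$ is an isotropic right ideal.
\end{description}

A \emph{block} consists of a Lie algebra with a non-degenerate invariant form, an orthogonal splitting $\g b\oplus\g w$ of it with $\g b$ a reductive sub-algebra, an auxiliary pseudo-Euclidean space $\g v$, and a skew quaternionic triple $I_r$ on $\g w\oplus\g v$. We require two things. The action of $\g b$, extended by zero on $\g v$, is $Q$-linear. The form $B([\cdot,\cdot],\cdot)$ on $\g w$, extended by zero, is admissible. Sums of blocks are blocks.

Let $\iota$ be an isometric embedding of $\g v$ in the centre $\g c$ of $\g b$, and put
\begin{equation}\label{twist}
\tilde{\g m}=\g w\oplus\iota(\g v),\qquad\g k'=\g b\cap\iota(\g v)^\perp .
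\end{equation}
Replacing $\g v$ by $\iota(\g v)$ changes the three-form by terms of type (A1). So (\ref{twist}) is an HKT model whenever $\g w\oplus\g v$ is positive definite. This is an algebraic version of the twist construction \cite{joy,swa}. We begin with two kinds of blocks.

$\bullet$ \emph{Joyce blocks} \cite{joy,op}. Let $\g b_0=\g g_+$ be compact and semi-simple, with $B>0$. At step $j$, let $\g d_j$ be the highest root $\g{su}(2)$ of a simple ideal of $\g b_{j-1}$, and let $\g b_j$ be its centralizer in $\g b_{j-1}$. Write $\g b_{j-1}=\g b_j\oplus\g d_j\oplus\g f_j$, and stop after any number $l\ge0$ of steps. Choose standard bases $Y_r^j$ of $\g d_j$, and let $\mu_j=B(Y_1^j,Y_1^j)$. Set $\g b=\g b_l$ and $\g w=\oplus(\g d_j\oplus\g f_j)$. The space $\g v$ has an orthogonal basis $U_j$ with $B(U_j,U_j)=\mu_j$. We identify $(U_j,Y_1^j,Y_2^j,Y_3^j)$ with the usual basis of $\bH$, and put $I_r=\ad Y_r^j$ on $\g f_j$. The components of the three-form on $\g d_j^3$, $\g d_j\times\g f_j^2$ and $\g b_j\times\g f_j^2$ are of types (A3), (A2) and (A1). There are no others.

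$\bullet$ \emph{Flat blocks.} Let $\g a$ be a pseudo-Euclidean Abelian algebra. Let it act by skew $Q$-linear maps on a Euclidean quaternionic space $V$, with weights spanning an isotropic subspace. Write $V=P\oplus V_0$, where $V_0$ is the space of invariants. The Lie algebra is $\g a\oplus P$, with the bracket of Theorem \ref{tstr}. We set $\g b=\g a$, $\g w=P$ and $\g v=V_0$. The three-form on $\g w$ vanishes.

\subsection*{Recovering the Joyce decomposition}

The next argument will be used in all three cases, so we allow $\g m$ to be indefinite. We assume that $\g n\subset E$, and that $E$ projects into the parabolic sub-algebra in (\ref{wang}).

Choose a Cartan sub-algebra of $\g l\oplus\g z$, and positive roots which include those of $\g n$. Roots are real linear forms, $[A,x_\alpha]=i\alpha(A)x_\alpha$, and we normalize $B(x_\alpha,\bar x_\alpha)=1$. We write $[x_\alpha,x_\beta]=N_{\alpha\beta}x_{\alpha+\beta}$, and $(\cdot,\cdot)$ for the form dual to $B$. Suppose that $\lambda\in\g n^*$, with $\lambda_\alpha=\lambda(x_\alpha)$, has the following properties.
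\begin{description}
\item[(J1)] $\lambda$ is $\g l$-invariant.
\item[(J2)] If $\lambda_\alpha\ne0$, the vector dual to $\alpha$ has the same length as its orthogonal projection to $\g m$.
\item[(J3)] $\Omega(x_\alpha,\cdot)=\lambda([x_\alpha,\cdot])$ on $E$ for every root $\alpha$ of $\g n$. We allow one exception, a simple root $\alpha_0$ with $\lambda([x_{\alpha_0},\cdot])=0$.
\end{description}
The form $\Omega(x_\alpha,\cdot)$ has norm one. A real linear form on $\g m$ keeps half of its squared norm when restricted to $E$. So for $\alpha\ne\alpha_0$,
\begin{equation}\label{norm}
\tfrac12(\alpha,\alpha)|\lambda_\alpha|^2+\sum_\beta|\lambda_{\alpha+\beta}N_{\alpha\beta}|^2=1 ,
\end{equation}
where $\beta$ runs over the roots of $\g n$. For $\alpha_0$ the left side is zero.

Suppose that $j$ steps of a Joyce decomposition have been made, with highest roots $\psi_1,\dots,\psi_j$. Assume that $\g l\subset\g b_j$, and that $\lambda$ is supported on the $\psi_i$ and the roots of $\g b_j$. Take a simple ideal of $\g b_j$ which is not contained in $\g l$ and is not the $\g{su}(2)$ of $\alpha_0$. Its highest root $\psi$ is a root of $\g n$ other than $\alpha_0$.

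For $\beta>0$, the sum $\psi+\beta$ is not a root of $\g b_j$. It is not one of the $\psi_i$ either, since $\g b_j$ commutes with $\g d_i$. So (\ref{norm}) gives $|\lambda_\psi|^2=2/(\psi,\psi)$, and by (J1) $\psi$ is orthogonal to the roots of $\g l$. Let $\alpha\ne\psi$ be a positive root of $\g b_j$ which is not orthogonal to $\psi$. Then $\alpha$ and $\psi-\alpha$ are roots of $\g n$, and $|N_{\alpha,\psi-\alpha}|^2=(\psi,\psi)/2$. The term $\beta=\psi-\alpha$ in (\ref{norm}) therefore equals one. Hence $\alpha\ne\alpha_0$ and all the other terms vanish. In particular $\lambda_\alpha=0$, and the induction continues.

We end with a Joyce decomposition in which $[\g b_l,\g b_l]$ is $\g l$, plus the $\g{su}(2)$ of $\alpha_0$ if that root is present. The values of $|\lambda_{\psi_j}|$ allow us to choose standard bases with
\begin{equation}\label{lam}
\lambda=\sum_jB(\bar e^j,\cdot),\qquad e^j=\tfrac12(Y_2^j-iY_3^j)\in\g n .
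\end{equation}
Then (J3) and the vanishing just proved give $I_r=\ad Y_r^j$ on $\g f_j$. Let $V_j$ be the projection of $Y_1^j$ to $\g m$, and let $U_j=-I_1V_j$. Since $[\bar e^j,e^j]=-iY_1^j$, (J3) also gives $I_2e^j=-\frac12(U_j+iV_j)$. This says that
\begin{equation}\label{line}
(U_j,V_j,Y_2^j,Y_3^j)
\end{equation}
is the usual basis of a copy of $\bH$. These lines are orthogonal to the $\g f_i$. They are orthogonal to each other because $B(e^i,\bar e^j)=\Omega(e^i,e^j)=0$ for $i\ne j$.

\subsection*{The Abelian case}

By Theorem \ref{tfac}, $\g k$ lies in $\g l\oplus\g z\oplus\g u\oplus\g a$ and contains its semi-simple part. A Cartan sub-algebra $\g t$ of this algebra therefore splits as $\g t_{\g k}\oplus\g t_{\g m}$. The spaces $\g n$ and $\g p^{1,0}=\oplus\g p_\sigma^{1,0}$ lie in $\g q^\perp=E$, so $\g t_{\g m}\oplus P$ is $I_1$-invariant. Both summands are $I_1$-invariant, because $\g t_{\g m}$ is the part fixed by $\g k$. Thus
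\[
E=\g t_{\g m}^{1,0}\oplus\g n\oplus\g p^{1,0}\oplus P^{1,0},
\]
and $\g t$ preserves $E$. The weights of the last three summands span independent and mutually orthogonal subspaces of $\g t^*$. These are positive definite, negative definite and isotropic, respectively.

Define $Z$ in the centre of $\g k$ by requiring that $\ad A-B(A,Z)I_1$ be $Q$-linear for all $A\in\g k$. Let $\chi=2B(Z,\cdot)\in\g t^*$. The model is HKT exactly when $Z=0$.

If $n\ge2$, then $Z$ is null. To see this, let $E'$ be the $+i$ eigenspace of $I_2$, and let $\omega=B(I_1\cdot,\cdot)$. For $x,y\in E'$ we have $[x,y]\in E'+\omega(x,y)Z$. So
\[
B([[x,y],z],w)=B(Z,Z)\,\omega(x,y)\,\omega(z,w)
\]
on $E'$, and the Jacobi identity gives $B(Z,Z)\,\omega\wedge\omega=0$. Since $\omega$ is non-degenerate on $E'$, the assertion follows. From now on we assume that $Z=0$ or $n\ge2$.

Write $\Omega=\sum\Omega_\gamma$, where $\Omega_\gamma$ pairs weights with sum $\gamma$. Each $\Omega_\gamma$ is $\g l$-invariant and satisfies (\ref{closed}), and each $\gamma$ which occurs agrees with $\chi$ on $\g t_{\g k}$. If $\gamma\ne\chi$, choose $x\in\g t_{\g m}^{1,0}$ with $\gamma(x)\neq0$. Then (\ref{closed}) gives
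\[
i\gamma(x)\,\Omega_\gamma(y,z)=\Omega_\gamma(x,[y,z]) ,
\]
so $\gamma$ is a weight of $E$. As $\chi$ is null, $(\gamma,\gamma)$ equals the squared norm of $\gamma|_{\g t_{\g m}}$, which is positive. Hence $\gamma$ is a root of $\g n$. We obtain
\begin{equation}\label{om}
\Omega=\lambda([\cdot,\cdot])+\Omega_\chi ,
\end{equation}
where $\lambda\in\g n^*$ satisfies (J1) and (J2).

Now let $Z=0$. The negative of a root of $\g n\oplus\g p^{1,0}$ is not a weight of $E$. So (J3) holds without exception, and $\g p^{1,0}$ lies in the kernel of $\Omega$, whence $\g g_-=0$. Also $P^{1,0}$ is $\Omega$-orthogonal to the other summands, so $P$ is quaternionic. In (\ref{line}) we have $V_j=Y_1^j$. The orthogonal complement $V_0$ of the $U_j$ and $Y_1^j$ in $\g t_{\g m}$ is quaternionic. Both $V_0$ and the $U_j$ lie in the centre of $\g b_l\oplus\g a$. This gives:

\begin{theorem}\label{thkt}
The naturally reductive HKT spaces are locally exactly those given by (\ref{twist}) for the sum of a Joyce block and a flat block. In particular, the Lie algebra of an effective HKT model has a compact Levi factor.
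\end{theorem}

The spaces of \cite{op} are those with $P=0$ and $B$ positive definite.

\section{Homogeneous QKT spaces with a parallel complex structure}

We first give the construction. Take a Joyce block and a pseudo-Euclidean centre $\g a$, and put $\g g=\g g_+\oplus\g a$ and $\g b=\g b_l\oplus\g a$. Choose a null vector $Z$ in the centre $\g c$ of $\g b$, and embed the span of the $U_j$ isometrically in $\g c\cap Z^\perp$. Let
\begin{equation}\label{u1}
\g m=\oplus_j\big(\spn\{U_j,\ Y_1^j-\mu_jZ,\ Y_2^j,\ Y_3^j\}\oplus\g f_j\big),
\end{equation}
with the quaternionic structure of the Joyce block.

There is a variant when $\g b_l=\g b'\oplus\g l_1$ has an ideal $\g l_1\cong\im\bH$. Add $\g{sl}(2,\bR)$ to $\g g$, normalized by (\ref{ratio}). Choose $Y\in\g l_1$ and $Y'\in\g{so}(2)$ whose adjoint actions on $\g l_1$ and $\g{sl}(2,\bR)$ have eigenvalues $0,\pm2i$. Now take
\[
\g b=\g b'\oplus\bR Y\oplus\bR Y'\oplus\g a,\qquad Z=(Y-Y')/2\kappa .
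\]
Add to (\ref{u1}) the orthogonal complement $\g w_0$ of $Y$ and $Y'$ in $\g l_1\oplus\g{sl}(2,\bR)$. On $\g w_0$ we set $I_1=\frac12\ad(Y+Y')$, and let $I_2$ be any orthogonal complex structure which anti-commutes with it.

In both versions
\[
\g k=\g m^\perp=\Big\{A+B(A,Z)\sum_jY_1^j\ :\ A\in\g b,\ A\perp U_1,\dots,U_l\Big\}.
\]
This is a sub-algebra, and the element displayed acts as $B(A,Z)I_1$ plus a $Q$-linear map. The vectors $U_j$ and $Z$ act $Q$-linearly on $\g m$, and $\g w_0$ acts $Q$-linearly on the $\g f_j$. So the three-form differs from that of the Joyce block by terms of type (A1), and we have a model.

For the converse we return to (\ref{om}), with $Z\ne0$. If $\Omega_\chi=0$, then $P$ and $\g g_-$ vanish because $\Omega$ is non-degenerate, and (J3) holds.

Otherwise $\chi=\alpha+\beta$ for two weights of $E$. By effectiveness $Z$ is not central in $\g g$, so at least one of them is a root. Since $\chi$ is null and non-zero, one of them, say $\alpha$, is a root of $\g n$, and $\beta$ is a root of $\g p^{1,0}$ with $(\beta,\beta)=-(\alpha,\alpha)$. This decomposition of $\chi$ is unique. Non-degeneracy of $\Omega$ now forces $P=0$ and $\g p^{1,0}=\bC x_\beta$, so $\g g_-=\g{sl}(2,\bR)$.

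The vector $x_\beta$ pairs only with $x_\alpha$. These two vectors and their conjugates therefore span the complexification of a quaternionic line $\g w_0$, and $\lambda([x_\alpha,\cdot])=0$. By (\ref{closed}) and $\g l$-invariance, $\Omega_\chi(x_\beta,\cdot)$ vanishes on $[\g l^c\oplus\g n,\g n]$. So $\alpha$ is simple, and (J3) holds with $\alpha_0=\alpha$. The relation between the lengths of $\alpha$ and $\beta$ is (\ref{ratio}).

In both cases we obtain a Joyce decomposition. Since $\psi_j=\chi$ on $\g t_{\g k}$, we have $V_j=Y_1^j-\mu_jZ$ and $B(Y_1^j,Z)=0$. Hence $Z\in\g c$ and $U_j\in\g c\cap Z^\perp$. The complement of the $U_j$ and $V_j$ in $\g t_{\g m}$ is quaternionic and fixed by $\g k$. It vanishes, because $\g k$ rotates $Q$. We conclude:

\begin{theorem}\label{tu1}
The model (\ref{u1}) and its variant define naturally reductive QKT spaces. Every naturally reductive QKT space of dimension at least eight, whose holonomy algebra has one-dimensional image in $\g{sp}(1)$, is locally one of them.
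\end{theorem}

\section{Homogeneous QKT spaces with full $Sp(1)$ holonomy}

A \emph{core} is one of the following blocks. In each of them $\g w\oplus\g v$ has index four. Each has a vector $U_0\in\g v$ such that the $Y_r^0=I_rU_0$ are a standard basis of an $\g{sp}(1)$ commuting with $\g b$, and such that $\ad Y_r^0-I_r$ is $Q$-linear.

$\bullet$ \emph{Type W.} The algebra is $\g{su}(2)$ with $B<0$, or the isometry algebra $\g u'\oplus\g{sp}(1)\oplus\g p$ of a non-compact Wolf space with $B>0$ on $\g p$. We use the formulae of a Joyce block with one step, taking $\g b=\g u'$ and $\g f=\g p$.

$\bullet$ \emph{Type C.} The algebra is $\g w=\im\bH\otimes\bC=\g{sl}(2,\bC)$, and $\g v=1\otimes\bC$. The structure is that of (A3) for any $\tau\ne0$, and $U_0=1$.

$\bullet$ \emph{Type N.} Let $\g a$ act on $V$ as in a flat block. Take also any skew $Q$-linear representation $A_r$ of $\im\bH$ on $V$ which commutes with $\g a$, and let $\g h=\im\bH$ act by $I_r+A_r$. Write $V=P\oplus V_0$, where $V_0$ is the space of invariants of $\g h\oplus\g a$. The algebra is $\g h\oplus\g h^*\oplus\g a\oplus P$, as in Theorem \ref{tstr}. We identify $\g h\oplus\g h^*$ with $\im\bH\otimes\bR[\epsilon]$, where $\epsilon^2=0$, $\tau(\epsilon)=1$ and $\tau(1)$ is arbitrary. Then $\g b=\g a$, $\g v=\bR[\epsilon]\oplus V_0$ and $U_0=1$. The three-form is the sum of (A3), of (A2) with $U=\epsilon$, and of terms (A1).

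$\bullet$ \emph{Types $E_3$ and $E_4$.} For $r=3,4$ let $\g{gl}(r,\bR)\oplus\im\bH$ act on $\bH^r=\bR^r\otimes\bH$, the second summand acting from the right. This action is $Q$-linear. The point $x_0=(i,j,k)$, respectively $(1,i,j,k)$, has an open orbit. Its stabilizer $\g b$ is zero, respectively a diagonal $\g{sp}(1)$. We use the form
\[
B\big((A,q),(A,q)\big)=\kappa\Big(\tr A^2-\frac{(\tr A)^2}{r-2}+2|q|^2\Big).
\]
It is negative definite on $\g b$ and has index four on $\g b^\perp$. The action at $x_0$ identifies $\g b^\perp$ with $\bH^r$, and this defines $Q$.

For any complex structure $I\in Q$ we have $\bH^r=\bC^r\otimes\bC^2$, and $x_0$ has rank two. Its stabilizer in the complexified algebra is the sum of $\g b^c$ and an eigenspace of $I$. In a suitable basis the stabilizer consists of the pairs
\[
\left(\begin{pmatrix}Y&*\\0&D\end{pmatrix},\,Y\right),\qquad Y\in\g{sl}(2,\bC),\quad D\in\g{gl}(r-2,\bC).
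\]
On the second summand $B$ is $-\kappa\tr Y^2$. So the orthogonal complement of the stabilizer consists of the same pairs with $D$ scalar. This is an isotropic sub-algebra, and by dimension it equals the eigenspace. Hence $I$ is skew and the three-form is admissible.

We get a block with algebra $\g{sl}(r,\bR)\oplus\im\bH$, in which $\g v$ is the line of scalar matrices. With $U_0=-1$, the element $Y_s^0$ acts on $x_0$ as $-I_s$. It follows that $\ad Y_s^0-I_s$ is the action of $Y_s^0$ on $\bH^r$, which is $Q$-linear. The $Y_s^0$ span the diagonal of $\g{so}(3)\oplus\im\bH$ for $r=3$, and the ideal of $\g{so}(4)$ which commutes with $\g b$ for $r=4$.

\begin{center}
\begin{tabular}{||c|c|c|c||}
\hline\hline
Type & Algebra & $\g w\oplus\g v$ & Simplest QKT space\\ \hline\hline
W & $\g{su}(2)$, or $\g u'\oplus\g{sp}(1)\oplus\g p$ & $\bH\oplus\g p$ & non-compact Wolf space\\ \hline
C & $\g{sl}(2,\bC)$ & $\bH\otimes\bC$ & $\bR H^3\times\bR$\\ \hline
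N & $\g{sp}(1)\oplus\g{sp}(1)^*\oplus\g a\oplus P$ & $(\bH\otimes\bR[\epsilon])\oplus V$ & nilpotent group\\ \hline
$E_3$ & $\g{sl}(3,\bR)\oplus\g{su}(2)$ & $\bH^3$ & $SL(3,\bR)$\\ \hline
$E_4$ & $\g{sl}(4,\bR)\oplus\g{su}(2)$ & $\bH^4$ & $SL(4,\bR)/Sp(1)$\\ \hline\hline
\end{tabular}

\medskip
Table 1: The cores, and the spaces they give when the Joyce block is zero.
\end{center}

The QKT spaces are constructed in three steps.

$\bullet$ Form the sum of a Joyce block, a pseudo-Euclidean centre, which is added to $\g b$, and at most one core. For a core $E_r$ we may identify its $\g{su}(2)$ with an ideal $\g l_1$ of $\g b_l$, subject to (\ref{ratio}). In that case $\g l_1$ is replaced in $\g b$ by the stabilizer of $x_0$. This adds only terms (A1), so the result is again a block.

$\bullet$ Choose $\iota$, and form $\tilde{\g m}$ and $\g k'$ as in (\ref{twist}).

$\bullet$ Put $U=\sum_j\iota(U_j)$ and $Y_r=\sum_jY_r^j$, where $j=0$ is included if there is a core. Set
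\begin{equation}\label{quot}
\g k=\g k'\oplus\spn\{U,Y_1,Y_2,Y_3\},\qquad\g m=\g k^\perp .
\end{equation}

The span in (\ref{quot}) is a quaternionic line of $\tilde{\g m}$, and it is a copy of $\g u(2)$ which commutes with $\g k'$. The maps $\ad U$ and $\ad Y_r-I_r$ are $Q$-linear. So (\ref{quot}) is a model as soon as $\g m$ is positive definite. This is automatic if there is no core. With a core it holds exactly when $B(U,U)<0$.

\subsection*{Completeness of the list}

Take an effective model in the non-Abelian case. Adjoin to $\g a$ an orthogonal central vector $U$ with $B(U,U)=B(Y_1,Y_1)$. Adding $U$ to $\g k$ as well does not change the geometry. Let $\tilde{\g m}=\g m\oplus\bH$, where $\bH=\spn\{U,Y_r\}$, and extend $E$ and $\Omega$ to $\tilde{\g m}$. The new $E$ contains $\hat E$ and lies in $\g q\oplus\bC U$. Since $\ad Y_r-I_r$ is $Q$-linear on $\tilde{\g m}$,
\[
\Omega(x,y)=B(\bar e,[x,y]),\qquad x,y\in E .
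\]

So $\lambda=B(\bar e,\cdot)|_{\g n}$ satisfies (J3). As $\g s$ normalizes $\g l$, the $\g n$-component of $e$ commutes with $\g l$, which is (J1). As $\g k'$ fixes $\lambda$, the vector dual to a root $\alpha$ with $\lambda_\alpha\ne0$ lies in $\tilde{\g m}$, which gives (J2). We therefore obtain a Joyce block, with $V_j=Y_1^j$.

Let $\g g_1$ be the centralizer of the $\g d_j$. It is the orthogonal complement of the $\g d_j\oplus\g f_j$, and it contains $\g k'$ and the $U_j$. By (\ref{lam}) it also contains the vectors $Y_r^0=Y_r-\sum_{j\geq1}Y_r^j$. These span a sub-algebra $\g s_0$, through which $\g s$ acts on $\g g_1$.

By Theorems \ref{tstr} and \ref{tfac}, the space $\g c$ of $\g k$-invariants in $\g g_1$ is the sum of $\g a$ and the centres of $\g b_l$ and $\g u'$. It contains the centre of $\g k'$. It also contains $U_j$, because $\g k$ preserves both $\g d_j$ and the line (\ref{line}).

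It remains to identify the orthogonal complement $\g m_0$ of the Joyce part of $\tilde{\g m}$. We apply (M1) and (M2) to it. Note that $\g s_0\subset\g m_0^+$, since $e-\sum e^j\in E$. If there is no negative factor, $\g s$ acts trivially on $\g m_0$, so $\g m_0=0$.

Suppose that $\sigma=\g h=\g{su}(2)$. Then $\g s_0=\g h$. Since $\g q_\sigma$ is a Borel sub-algebra, the highest weight vector of $\g h^*$ lies in $\g q^\perp$. So $\g h^*\subset\g m_0^+$. The quaternionic span of $\g h\oplus\g h^*$ is thus $\bH\otimes\bR[\epsilon]$, with real part in $\g c$. Its complement in $\g m_0$ is a positive definite quaternionic space $V=P\oplus V_0$ with $V_0\subset\g c$. The algebra $\g a$ acts on it by the same operators as $\g k'$, hence $Q$-linearly. This is a core of type N.

In the other cases $\sigma$ is an ideal of $\g g$, and $\g s$ acts trivially on $P$. So $P$ is matched with copies of $S^2$ in $\sigma$, or in $\sigma\oplus\g l_1$. The centre of $\g k'$ acts trivially on these copies, but has no invariants in $P$. Hence $P=0$. Now (M2) gives the following.

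$\bullet$ For $\g{su}(2)$ and the Wolf spaces, the non-trivial summands of $\g m_0$ are $\g s_0$ and a multiple $\g p$ of $S^1$. Both lie in $\g m_0^+$. So $I_r=\ad Y_r^0$ on $\g p$, and $\g s_0$ is matched with a vector $U_0\in\g c$. This is type W.

$\bullet$ For $\g{sl}(2,\bC)$ there are two copies of $S^2$. Both lie in $\g m_0^+$, and they are matched isometrically with a plane in $\g c$. This is type C.

$\bullet$ For $\g{sl}(3,\bR)$, the element $Y_1$ has non-zero image in the glued quotient, so $\g s_0$ is a diagonal in $\g{so}(3)\oplus\g l_1$. The non-trivial summands are $\g p=S^4$ and two copies of $S^2$. Therefore $\g p$ is matched with the copy orthogonal to $\g s_0$, and $\g s_0$ with a vector $U_0\in\g c$.

$\bullet$ For $\g{sl}(4,\bR)$, the element $Y_1$ has zero image in the glued quotient, so $\g s_0=\g s_\sigma$. The gluing shows that $[\g k',\g k']$ is the sum of $\g l_0$ and a diagonal in $\g u'\oplus\g l_1$. Therefore $\g p=S^2\otimes\bR^3$ is matched with the orthogonal complement of this diagonal, and $\g s_0$ with a vector $U_0\in\g c$.

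In the last two cases the algebras and the form (\ref{ratio}) are those of $E_r$. The matching of $\g p$ is unique up to sign, and the Cartan involution of $\sigma$ reverses this sign. So the quaternionic structure is also that of $E_r$.

Finally $U=-I_1Y_1=\sum_jU_j$, so the model is (\ref{quot}). This completes the classification:

\begin{theorem}\label{tsp1}
The data (\ref{quot}) define a naturally reductive QKT space if there is no core, or if there is one core from Table 1 and $B(U,U)<0$. Every naturally reductive QKT space whose holonomy algebra projects onto $\g{sp}(1)$ is locally one of these.
\end{theorem}

The QKT spaces obtained in \cite{op} from the diagonal $U(2)$ of a Joyce decomposition are those with no core and $B$ positive definite. The cores $E_3$ and $E_4$ on their own give
\[
\frac{SL(3,\bR)\times Sp(1)}{Sp(1)}=SL(3,\bR),\qquad
\frac{SL(4,\bR)\times Sp(1)}{Sp(1)\times Sp(1)}=\frac{SL(4,\bR)}{Sp(1)} ,
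\]
with $B(U,U)=-6\kappa$ and $-4\kappa$. Their torsion is non-zero, because $[\g p,\g p]\not\subset\g k$. Dividing by torsion-free cocompact lattices \cite{bor} gives compact QKT manifolds of dimensions eight and twelve with parallel torsion and curvature.

\section{QKT manifolds with parallel torsion}

The classification has a consequence which needs no homogeneity.

\begin{theorem}
Let $M$ be a QKT manifold of dimension at least eight with $\nabla H=0$. At each point, its metric, quaternionic structure and torsion are those of a model in Theorem \ref{thkt}, \ref{tu1} or \ref{tsp1}. If $M$ is HKT, the model can be taken from Theorem \ref{thkt}.
\end{theorem}

To see this we take the invariant part of the curvature, as in \cite{cs}. Since $\nabla H=0$, the curvature $R$ is symmetric in its two pairs of arguments, and its cyclic sum is a quadratic expression in $H$. Let $R_0$ be its average over the closure of the holonomy group. Then $R_0$ is invariant, takes values in the holonomy algebra $\g{hol}$, and has the same symmetry and the same cyclic sum as $R$. The cyclic sum of $R_0(H(X,Y),Z)$ vanishes, by pair symmetry and the invariance of $H$. So
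\[
[X,Y]=-H(X,Y)-R_0(X,Y)
\]
extends to a Lie bracket on $\g{hol}\oplus T_pM$. This defines a naturally reductive QKT space with the same torsion, which is HKT if $M$ is. The three theorems now apply.

\section{Conclusions}

We have found all HKT spaces, and all QKT spaces of dimension at least eight, whose torsion and curvature are parallel. The ideal $\g g_+$ is always governed by a Joyce decomposition. Beyond it there is at most one simple factor, and there is none in the HKT case. The three exceptional factors $\g{sl}(r,\bR)$ are all attached in the same way, to an $\g{su}(2)$ left over from the Joyce decomposition and with the normalization (\ref{ratio}).

The classification is local, and different data may give the same space. For a global quotient $K$ must be closed, which leads to rationality conditions as in \cite{joy,op}. Invariant HKT and QKT metrics whose connection is not canonical lie outside our results. For HKT metrics on Joyce's spaces they are described in \cite{bm}, and it would be interesting to extend that description to non-compact groups.

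\end{document}
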